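# Semiclassical unit-area quantum disks: the critical weight and the fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Tu proved that, for fixed $0<W<2$, the weight-$W$ unit-area quantum disk converges as $\gamma\downarrow0$ to a deterministic surface of constant curvature. We find the limit up to the threshold $W=2+\gamma^2/2$ at which the unit-area law ceases to exist. For the standard quantum disk, $W=2$, and in a window of width $\gamma^2$ around it, the limit is random and explicit. We also answer their question about fluctuations. After recentering, the fluctuations are Gaussian of order $\gamma$. In the maximum embedding they are dominated by a term of order $\gamma^{2/3}$ with Chernoff's distribution.

## 1. Introduction

### 1.1 The model

Let $\mathcal S=\mathbb R\times(0,\pi)$, write $z=t+i\theta$, and let $\bar f(t)$ denote the vertical mean of $f$. For $W>\gamma^2/2$ put
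$$a=\frac W\gamma-\frac\gamma2,\qquad p=\frac a\gamma,\qquad \lambda_\gamma=\frac2{\gamma^2}-p=\frac{2-W}{\gamma^2}+\frac12 .$$
Let $X_0$ be the Neumann Gaussian free field (GFF) with covariance
$$G_0(z,z')=-\log|e^z-e^{z'}|-\log|e^z-e^{\bar z'}|+2t_++2t'_+ .$$
Its vertical mean $B$ is a two-sided Brownian motion of variance two, independent of $X^\perp=X_0-B$. Let $R$ be independent of $X^\perp$, with two independent halves, each a variance-two Brownian motion from $0$ with drift $-a$ conditioned to stay negative. Put $\hat h=R+X^\perp$.

For a field $h$, let $\mu_h=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma h_\varepsilon}d^2z$, where $h_\varepsilon$ is the circle average, and set
$$\mathsf Nh=\big(\gamma h-\log\mu_h(\mathcal S),\ \mu_h/\mu_h(\mathcal S)\big).$$
If $\mathcal Z_\gamma=\mathbb E[\mu_{\hat h}(\mathcal S)^p]$ is finite, the *unit-area weight-$W$ quantum disk in the maximum embedding* is the pair $(\Phi_\gamma,\mu_\gamma)=\mathsf N\hat h$ under the law weighted by $\mu_{\hat h}(\mathcal S)^p/\mathcal Z_\gamma$ [DMS, FT].

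Fields are viewed in $H^{-\alpha}_{\rm loc}(\mathcal S)$, for any fixed $\alpha>0$. Measures carry the weak topology on $\overline{\mathcal S}=[-\infty,\infty]\times[0,\pi]$.

### 1.2 Previous results

The best previous result is due to Fan and Tu [FT, Theorem 2.1]. For fixed $0<W<2$, they show that $(\Phi_\gamma,\mu_\gamma)\to(\phi_W,e^{\phi_W}d^2z)$ in probability, where
$$\phi_W=\log\frac W{4\pi}-2\log\cosh\frac{Wt}2 .$$
They also prove a large deviation principle and compute $\lim\gamma^2\log\mathcal Z_\gamma$. Both their moment bound and their uniqueness argument require $W<2$. In [FT, §1.4] they identify a time scale $\gamma^{2/3}$ under the unweighted law and leave the fluctuations open.

Gaussian fluctuations are known in negative curvature [LRV, Ce, GKS]. For positive curvature, [LRV] gives conjectures. For the related attractive logarithmic gas on the torus, [DGR] proves order-one partition function bounds strictly below the sharp constant in the logarithmic Hardy–Littlewood–Sobolev inequality. Our problem lies at the sharp constant and has a noncompact family of optimizers.

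### 1.3 New results

For small $\gamma$, the unit-area law does not exist when $\lambda_\gamma\le0$. This is the boundary moment threshold of [Hu]; see also Remark 7. We therefore let $W=W_\gamma$ satisfy
$$W_\gamma\to w\in(0,2],\qquad \lambda_\gamma>0,\qquad\lambda_\gamma\to\lambda\in[0,\infty].\tag{1}$$
Up to subsequences, this covers all admissible weights bounded away from zero. Note that $\lambda<\infty$ forces $W=2+O(\gamma^2)$.

If $w<2$, put $n=1$ and $\mathcal M=\mathbb R+i\pi/2$. If $w=2$, put $n=2$ and $\mathcal M=\mathcal S$. For $m=\tau+i\vartheta\in\mathcal M$ define
$$\psi_m(z)=\log\frac{w\sin^2\vartheta}{4\pi}-2\log\Big(\cosh\frac{w(t-\tau)}2-\cos\vartheta\cos\theta\Big),\qquad \nu_m=e^{\psi_m}d^2z .$$
Each $\nu_m$ is a probability measure, and $-\Delta\psi_m=2\pi we^{\psi_m}$ with Neumann boundary conditions. Write $o=i\pi/2$ and $\nu=\nu_o$, so that $\psi_o=\phi_w$.

Define a random angle $\Theta$ as follows:

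- if $\lambda=\infty$, then $\Theta=\pi/2$;
- if $0<\lambda<\infty$, then $\Theta$ has density proportional to $(\sin\vartheta)^{2\lambda-1}$ on $(0,\pi)$;
- if $\lambda=0$, then $\Theta$ is uniform on $\{0,\pi\}$.

**Theorem 1 (all limits).** *Assume (1). Then $\mathcal Z_\gamma<\infty$ for small $\gamma$. If $\lambda>0$, then*
$$(\Phi_\gamma,\mu_\gamma)\Longrightarrow(\psi_{i\Theta},\nu_{i\Theta}).$$
*If $\lambda=0$, the area collapses to a boundary point: $\mu_\gamma\Rightarrow\delta_{i\Theta}$.*

In particular, for the standard quantum disk $W=2$,
$$\Phi_\gamma\Longrightarrow\log\frac{\sin^2\Theta}{2\pi(\cosh t-\cos\Theta\cos\theta)^2},\qquad\Theta\text{ uniform on }(0,\pi).$$
The limit is a round hemisphere whose marked points divide the equator in the ratio $\Theta:(\pi-\Theta)$.

The fluctuation theorem uses the following objects.

- For a probability measure $\mu$ on $\mathcal S$, its *barycenter* $b(\mu)\in\mathcal M$ is the unique maximizer of $m\mapsto\mu(\psi_m-\psi_o)$ (Lemma 4).
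- $\chi_\vartheta$ is the conformal automorphism of $\mathcal S$ with $\chi_\vartheta(i\vartheta)=o$ and $\chi_\vartheta'(i\vartheta)>0$. In particular $\chi_{\pi/2}$ is the identity.
- $\mathcal C$ has Chernoff's distribution [Ch], the law of the maximizer of a standard two-sided Brownian motion minus $s^2$.
- $e_1,e_2,\dots$ are the nonconstant Neumann eigenfunctions $-\Delta e_k=2\pi w\kappa_ke^{\phi_w}e_k$, orthonormal in $L^2(\nu)$. They are explicit, and $\kappa_1=\dots=\kappa_n=1<\kappa_{n+1}\le\cdots$ (§2.3).

With independent standard normals $g_k$, set
$$Y=\sum_{k>n}\frac{g_k\,e_k}{\sqrt{w(\kappa_k-1)}} .$$
This is the Gaussian field with covariance $2\pi(-\Delta-2\pi we^{\phi_w})^{-1}$, with the constant and the zero modes removed.

**Theorem 2 (fluctuations).** *Assume (1), $\lambda>0$ and $W_\gamma=w+o(\gamma)$. This includes every fixed $W\in(0,2]$ and the whole window $0<\lambda<\infty$. Write $b_\gamma=b(\mu_\gamma)=\tau_\gamma+i\Theta_\gamma$. Then*
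$$\Big(\Theta_\gamma,\ \frac{\tau_\gamma}{\gamma^{2/3}},\ \frac{\Phi_\gamma-\psi_{b_\gamma}}\gamma\Big)\Longrightarrow\Big(\Theta,\ \Big(\frac{32\sin^2\Theta}{w^4}\Big)^{1/3}\mathcal C,\ Y\circ\chi_\Theta\Big),$$
*where $\Theta,\mathcal C,Y$ are independent. Jointly with this, $\gamma^{-1}(\mu_\gamma-\nu_{b_\gamma})(f)\Rightarrow\nu_{i\Theta}(f\cdot Y\circ\chi_\Theta)$ for $f\in C_c^\infty(\mathcal S)$.*

For $w<2$ we have $\psi_{b_\gamma}=\phi_w+\tau_\gamma w\tanh(wt/2)+O(\tau_\gamma^2)$. This gives the answer to the question in [FT, §1.4].

**Corollary 3.** *For fixed $0<W<2$,*
$$\gamma^{-2/3}(\Phi_\gamma-\phi_W)\Longrightarrow(32/W)^{1/3}\,\mathcal C\,\tanh(Wt/2).$$
*In particular, $\gamma^{-1}(\Phi_\gamma-\phi_W)$ is not tight.*

The proof also gives $\mathcal Z_\gamma$ up to a factor $1+o(1)$ (§5.4).

**Method.** We start from the uniform embedding theorem of Ang, Holden and Sun [AHS]. We fix the conformal symmetry by a barycenter condition, in the manner of Douady and Earle [DE]. As in Aubin's improvement of the Moser–Trudinger inequality [Au], this condition prevents concentration at a single point, which provides the moments that are missing at $W=2$. The main estimate is Proposition 9.

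Constants $c,C>0$ may change from line to line. They never depend on $\gamma$ or $\vartheta$.

## 2. The classical solutions

### 2.1 The hemisphere

The map
$$\mathsf x_\vartheta(z)=\frac{(\sin\vartheta\sinh t,\ \cos\theta-\cos\vartheta\cosh t,\ \sin\vartheta\sin\theta)}{\cosh t-\cos\vartheta\cos\theta}$$
is the Mercator parametrization $\mathsf x=\mathsf x_{\pi/2}$ followed by a Möbius transformation. It maps $\mathcal S$ conformally onto the upper unit hemisphere. It sends $i\vartheta$ to the pole and $\pm\infty$ to $x_\pm=(\pm\sin\vartheta,-\cos\vartheta,0)$, and it satisfies $\mathsf x_\vartheta=\mathsf x\circ\chi_\vartheta$. By direct computation, its conformal factor is
$$J_\vartheta=\frac{\sin\vartheta}{\cosh t-\cos\vartheta\cos\theta}=\frac{\mathsf x^{(3)}_\vartheta}{\sin\theta}=\frac{|\mathsf x_\vartheta-x_+|\,|\mathsf x_\vartheta-x_-|}{2\sin\vartheta}.\tag{2}$$

For $w=2$ we have $e^{\psi_{i\vartheta}}=J_\vartheta^2/2\pi$, so $\mathsf x_\vartheta$ carries $\nu_{i\vartheta}$ to the uniform measure. By (2) and rotation invariance,
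$$\nu_{i\vartheta}(\log J_\vartheta)=\text{const}-\log\sin\vartheta.\tag{3}$$
For every $w$, the variable $\tanh(wt/2)$ is uniform on $(-1,1)$ under $\nu$, which gives $\nu(\psi_o)=\log(w/\pi)-2$. Together with (3), this shows that whenever $i\vartheta\in\mathcal M$,
$$\nu_{i\vartheta}(\psi_{i\vartheta})=\log\frac w{\pi\sin^2\vartheta}-2,\qquad\lim_{|t|\to\infty}(\psi_{i\vartheta}+w|t|)=\log\frac{w\sin^2\vartheta}\pi .\tag{4}$$

### 2.2 The barycenter

If $n=1$, give $\mathcal M$ the distance $d=\frac w2|\tau-\tau'|$ and put
$$\xi(z)=\tanh(wt/2),\qquad y(m)=\sinh(w\tau/2).$$
If $n=2$, let $d$ be the distance of the hyperbolic metric $|dz|/\sin\theta$ and put
$$\xi(z)=(\tanh t,\ \operatorname{sech}t\cos\theta),\qquad y(m)=(\sinh\tau,\cos\vartheta)/\sin\vartheta .$$
In both cases $|\xi|<1$, $\nu(\xi)=0$ and $\nu(\xi\otimes\xi)=\frac13\mathrm{Id}$. The map $m\mapsto(\sqrt{1+|y|^2},y)$ is an isometry onto the hyperboloid $\mathbb H^n$, and
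$$\psi_m-\psi_o=-2\log\big(\sqrt{1+|y|^2}-y\cdot\xi\big).\tag{5}$$

**Lemma 4.** *Let $\mu$ be a probability measure on $\mathcal S$.*

1. *The barycenter $b(\mu)$ exists, is unique, and is continuous in total variation. It commutes with horizontal translations and, if $n=2$, with all conformal automorphisms.*
2. *$|\mu(\xi)|\le d(b(\mu),o)$.*
3. *As $\mu(\xi)\to0$ and $\mu(\xi\otimes\xi)\to\frac13\mathrm{Id}$, we have $y(b(\mu))=\frac32\mu(\xi)+o(|\mu(\xi)|)$.*

*Proof.* We minimize $\mathcal F=\mu\big(\log(\sqrt{1+|y|^2}-y\cdot\xi)\big)$. Since $|\xi|<1$, along a unit-speed geodesic the integrand has the form $\text{const}+\log\cosh(s-s_0)$. Hence $0<\mathcal F''\le1$ along geodesics, and $\mathcal F'\to1$ along every ray.

The sublevel sets of $\mathcal F$ are closed and convex and contain no ray, so they are compact. Thus there is a unique minimizer. Convergence in total variation gives locally uniform convergence of these convex functions, hence convergence of their minimizers.

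Equivariance under translations is clear. For $n=2$, the measure $\nu_m$ has density $\frac1{2\pi}\operatorname{sech}^2d(\cdot,m)$ with respect to hyperbolic area, which gives equivariance under all conformal automorphisms.

Put $v=\mu(\xi)$. The gradient of $\mathcal F$ equals $-v$ at $o$, vanishes at $b(\mu)$, and has $1$-Lipschitz norm. This proves part 2.

With $\Sigma=\mu(\xi\otimes\xi)$ we have, uniformly in $\mu$,
$$\mathcal F=-y\cdot v+\tfrac12y\cdot(\mathrm{Id}-\Sigma)y+O(|y|^3),\qquad\nabla_y\mathcal F=-v+(\mathrm{Id}-\Sigma)y+O(|y|^2).$$
If $v=0$, then $b(\mu)=o$. Otherwise, in the regime of part 3, $\mathcal F>0=\mathcal F(o)$ on $\{|y|=4|v|\}$. By convexity the minimizer satisfies $|y|\le4|v|$, and the equation $\nabla_y\mathcal F=0$ gives the claim. ∎

### 2.3 The spectrum and Onofri's inequality

For integers $j,l\ge0$ consider
$$\operatorname{sech}^{2l/w}(wt/2)\;C_j^{(2l/w+1/2)}(\tanh(wt/2))\,\cos l\theta ,$$
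where $C_j^{(\cdot)}$ are the Gegenbauer polynomials. These bounded functions form an orthogonal basis of $L^2(\nu)$. By the associated Legendre equation they are the eigenfunctions of §1.3, with
$$\kappa=\tfrac12(j+2l/w)(j+2l/w+1).\tag{6}$$
Hence $\kappa_k=1$ exactly for $k\le n$, and we take $e_k=\sqrt3\,\xi_k$ for these $k$. Also $\sum\kappa_k^{-2}<\infty$.

Let $\mathcal H$ be the space of $\varphi=\sum_{k\ge1}\varphi_ke_k$ with
$$I(\varphi):=\frac1{4\pi}\int|\nabla\varphi|^2=\frac w2\sum_k\kappa_k\varphi_k^2<\infty .$$
It embeds compactly in $L^2(\nu)$.

Onofri's inequality [On] states that $\log\langle e^f\rangle\le\langle f\rangle+\frac1{16\pi}\int|\nabla f|^2$ on the unit sphere, where $\langle\cdot\rangle$ is the average. Equality holds only for $f(x)=\text{const}-2\log(1+\omega\cdot x)$ with $|\omega|<1$. As in [FT, Lemma 3.3], apply it to the even reflection of $\varphi(2t/w,\theta)$ in Mercator coordinates. This gives
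$$w\log\nu(e^\varphi)\le\frac1{4\pi}\int\varphi_t^2+\frac{w^2}{16\pi}\int\varphi_\theta^2\le I(\varphi),\qquad\varphi\in\mathcal H.\tag{7}$$
Equality throughout forces $e^\varphi=c(1+\omega\cdot\xi)^{-2}$ with $\omega\in\mathbb R^n$; when $w<2$ we use here that it forces $\varphi_\theta=0$. Applying (7) to $\pm\beta\varphi$ gives
$$\nu(e^{\beta|\varphi|})\le2e^{\beta^2I(\varphi)/w},\qquad\beta>0.\tag{8}$$

**Lemma 5.** *For every $s_*>0$ there is $\epsilon\in(0,\frac12)$ with the following property. If $0<s\le s_*$, $I(\varphi)\le s^2$ and $|\nu(\xi e^\varphi)|\le\epsilon s$, then $w\log\nu(e^\varphi)\le(1-\epsilon)s^2$.*

*Proof.* Otherwise there are counterexamples $(\varphi_j,s_j)$ with $\epsilon_j\to0$ and $s_j\to s$. We pass to subsequences freely.

Suppose $s>0$. Then $\varphi_j\to\varphi$ weakly in $\mathcal H$ and strongly in $L^2(\nu)$. By (8), $e^{\varphi_j}\to e^\varphi$ in $L^1(\nu)$. So $w\log\nu(e^\varphi)\ge s^2\ge I(\varphi)$ and $\nu(\xi e^\varphi)=0$. Thus equality holds in (7), and
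$$0=\nu\big((\omega\cdot\xi)\,[(1+\omega\cdot\xi)^{-2}-1]\big).$$
The integrand is negative wherever $\omega\cdot\xi\ne0$. Hence $\omega=0$ and $\varphi=0$, contradicting $s>0$.

Suppose $s=0$. Then $f_j=\varphi_j/s_j\to f$ in $L^2(\nu)$, with $I(f)\le1$. By (8),
$$\nu(e^{\varphi_j})=1+\tfrac12s_j^2\nu(f_j^2)+O(s_j^3),\qquad\nu(\xi e^{\varphi_j})=s_j\nu(\xi f_j)+O(s_j^2).$$
So $\frac w2\nu(f^2)\ge1$ and $\nu(\xi f)=0$. This gives $I(f)\ge\kappa_{n+1}>1$, a contradiction. ∎

## 3. An exact representation

Let $X=X_0-\nu(X_0)$, and let $G$ be its covariance. The function $\int G(\cdot,z')e_k(z')\nu(dz')$ is a bounded Neumann solution of $-\Delta v=2\pi e_ke^{\phi_w}$ with $\nu(v)=0$. It therefore equals $e_k/(w\kappa_k)$. Hence
$$X=\lim_{N\to\infty}X_N,\qquad X_N=\sum_{k=1}^N\frac{g_ke_k}{\sqrt{w\kappa_k}}\quad(N\ge1),$$
with independent standard normals $g_k$.

Let $\mathsf M_\sigma={:}e^{\sigma X}{:}\,\nu$ be the Gaussian multiplicative chaos of $X$ with mean $\nu$. Circle averages and the partial sums $X_N$ produce the same measure [Be, Sh]. In particular, the construction commutes with conformal maps.

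Put $c_w=1+\log(\pi/w)$. For $i\vartheta\in\mathcal M$ define the deterministic quantities
$$\tilde u_\vartheta=\frac{W-w-\frac32\gamma^2}w\,\psi_{i\vartheta}-\frac{\gamma^2}2\log(2\sin\theta)-\frac{\gamma^2c_w}w,$$
$$\ell_\vartheta=\nu_{i\vartheta}(\tilde u_\vartheta),\qquad u_\vartheta=(\tilde u_\vartheta-\ell_\vartheta)\circ\chi_\vartheta^{-1}.$$
Let $\mathsf m=e^{u_\vartheta}\mathsf M_\gamma$ and $M=\mathsf m(\mathcal S)$. For a radius $r>0$, put
$$\Psi_\vartheta=\frac{\gamma a}w\psi_{i\vartheta}+\gamma X\circ\chi_\vartheta-\ell_\vartheta-\log M,\qquad\rho_\vartheta=(\chi_\vartheta^{-1})_*\frac{\mathsf m}M,$$
$$H_\vartheta=M^p\,\mathbf 1\{d(b(\mathsf m/M),o)\le r\}.$$
Finally, if $n=1$ let $\pi_\gamma=\delta_{\pi/2}$ and $v_r=4r/w$. If $n=2$ let
$$\pi_\gamma(d\vartheta)=(\sin\vartheta)^{\lambda_\gamma(W-\gamma^2)-1}d\vartheta,\qquad v_r=2\pi(\cosh r-1).$$

**Proposition 6.** *Let $W>\gamma^2/2$, $w\in(0,2]$ and $r>0$ be arbitrary. For every measurable $F\ge0$ invariant under horizontal translations,*
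$$\mathbb E\big[\mu_{\hat h}(\mathcal S)^pF(\mathsf N\hat h)\big]=\frac{e^{a^2c_w/w+p\ell_{\pi/2}}}{a^2v_r}\int\mathbb E\big[H_\vartheta F(\Psi_\vartheta,\rho_\vartheta)\big]\,\pi_\gamma(d\vartheta).\tag{9}$$

*Proof.* **Step 1: uniform embedding.** Put $h_0=X_0-a|t|$. Theorem 2.13 of [AHS] states that the law of $\hat h(\cdot+\tau)+c$ under $\mathbb P\otimes d\tau\otimes e^{-ac}dc$ is $a^{-2}$ times the law of $h_0+c$ under $\mathbb P\otimes e^{-ac}dc$. Test this identity against $F_1(\mathsf Nh)\mathbf 1\{\mu_h(\mathcal S)\ge1\}$ and integrate out $c$. For every $F_1\ge0$ we get
$$\int\mathbb E\big[\mu_{\hat h}(\mathcal S)^pF_1(\mathsf N(\hat h(\cdot+\tau)))\big]d\tau=a^{-2}\,\mathbb E\big[\mu_{h_0}(\mathcal S)^pF_1(\mathsf Nh_0)\big].\tag{10}$$

**Step 2: change of background.** Fix $\vartheta$ and write $\psi=\psi_{i\vartheta}$. Put
$$U=\int G_0(\cdot,z')\nu_{i\vartheta}(dz')-|t|,\qquad\varsigma=\operatorname{Var}\nu_{i\vartheta}(X_0)=\nu_{i\vartheta}(U+|t|).$$
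The function $wU-\psi$ is bounded and harmonic with Neumann boundary conditions, so it is constant. Since $\bar U(0)=0$, we have $wU=\psi-\bar\psi(0)$. Moreover $U+t\to2\nu_{i\vartheta}(t_+)=\nu_{i\vartheta}(|t|)$ as $t\to+\infty$. Adding the two formulas in (4) therefore gives
$$w\varsigma=-2c_w-2\bar\psi(0).\tag{11}$$

Let $X^\vartheta=X_0-\nu_{i\vartheta}(X_0)$ and $h_\vartheta=X^\vartheta+a\psi/w$. Then
$$\mu_{h_0}(\mathcal S)^p=e^{a\nu_{i\vartheta}(X_0)}\mu_{X^\vartheta-a|t|}(\mathcal S)^p .$$
By the Cameron–Martin theorem, the exponential contributes a factor $e^{a^2\varsigma/2}$ and turns $X^\vartheta-a|t|$ into $h_\vartheta-a(\varsigma+\bar\psi(0)/w)$. The map $\mathsf N$ ignores additive constants, so (11) gives
$$\mathbb E\big[\mu_{h_0}(\mathcal S)^pF_1(\mathsf Nh_0)\big]=e^{a^2c_w/w}\,\mathbb E\big[\mu_{h_\vartheta}(\mathcal S)^pF_1(\mathsf Nh_\vartheta)\big].\tag{12}$$

**Step 3: the area measure.** From the formula for $G_0$ and (11),
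$$\operatorname{Var}X^\vartheta_\varepsilon(z)+\log\varepsilon\ \longrightarrow\ -\log(2\sin\theta)-2U+\varsigma=-\log(2\sin\theta)-\tfrac2w(\psi+c_w).$$
Hence $\mu_{h_\vartheta}=e^{\tilde u_\vartheta}{:}e^{\gamma X^\vartheta}{:}\,\nu_{i\vartheta}$. The Neumann GFF modulo constants is conformally invariant, and $\chi_\vartheta$ carries $\nu_{i\vartheta}$ to $\nu$. So we may replace $X^\vartheta$ by $X\circ\chi_\vartheta$. Then $\mu_{h_\vartheta}(\mathcal S)=e^{\ell_\vartheta}M$ and $\mathsf Nh_\vartheta=(\Psi_\vartheta,\rho_\vartheta)$.

For $n=2$, (2) gives
$$\tilde u_\vartheta=(W-2-\gamma^2)\log J_\vartheta-\tfrac{\gamma^2}2\log\mathsf x_\vartheta^{(3)}+\text{const},\tag{13}$$
with a constant independent of $\vartheta$. By (3),
$$p(\ell_\vartheta-\ell_{\pi/2})=p(2-W+\gamma^2)\log\sin\vartheta=\big(\lambda_\gamma(W-\gamma^2)+1\big)\log\sin\vartheta.\tag{14}$$

**Step 4: fixing the barycenter.** Take $F_1(\Phi,\mu)=F(\Phi,\mu)\mathbf 1\{d(b(\mu),i\vartheta)\le r\}$ in (10) and (12). If $n=2$, also integrate against $d\vartheta/\sin^2\vartheta$. By equivariance, the indicator on the left integrates to the $d\tau$-length ($n=1$) or the hyperbolic area ($n=2$) of a ball of radius $r$. This equals $v_r$. On the right, $d(b(\rho_\vartheta),i\vartheta)=d(b(\mathsf m/M),o)$, and (14) produces $\pi_\gamma$. ∎

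The perturbation $u_\vartheta$ is small, uniformly in $\vartheta$. For $n=2$, use (2), (13) and $\mathsf x^{(3)}\le|\mathsf x-x_\pm|\le2$ to get
$$|u_\vartheta|\le C(|W-2|+\gamma^2)(1-\log\mathsf x^{(3)}),$$
where $\mathsf x^{(3)}$ is uniform on $(0,1)$ under $\nu$. For $n=1$, both $\phi_w$ and $\log\sin\theta$ have exponential tails under $\nu$. So in both cases
$$\nu(u_\vartheta)=0,\qquad\nu(e^{|u_\vartheta|/\delta})\le2,\qquad\text{where }\delta:=C(|W-w|+\gamma^2).\tag{15}$$

**Remark 7 (sharpness).** Let $\gamma\le\frac12$ and $\lambda_\gamma\le0$, and use (9) with $w=2$. By (2) and (13), $e^{u_\vartheta}$ is dominated, uniformly in $\vartheta$, by a multiple of $(\mathsf x^{(3)})^{-3\gamma^2/2}\in L^1(\nu)$. It has a positive pointwise limit as $\vartheta\to0$. So $\mathsf m$ converges almost surely in total variation to a nonzero measure. For large $r$, Lemma 4 and Fatou's lemma give $\liminf_{\vartheta\to0}\mathbb EH_\vartheta>0$. Since $\pi_\gamma$ has infinite mass near $0$, we get $\mathcal Z_\gamma=\infty$.

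## 4. The main estimate

Write $\mathsf x'=\mathsf x(z')$, and let $\mathsf x'^*$ be its reflection in the equator. The formula for $G_0$ gives
$$G(z,z')=G_0(z,z')+O(1)=-\log|\mathsf x-\mathsf x'|-\log|\mathsf x-\mathsf x'^*|+O(1)\le-2\log|\mathsf x-\mathsf x'|+C.\tag{16}$$
On the hemisphere, $\nu$ has density comparable to $\operatorname{dist}(\mathsf x,\{(\pm1,0,0)\})^{w-2}$. So balls of radius $s$ have mass at most $Cs^w$.

Let $D_0=\{|\xi|\le9/10\}$. On $D_0$ this density is bounded, and if $n=2$ the reflected logarithm in (16) is bounded there too. Therefore
$$\sup_z\int e^{\beta G(z,\cdot)}d\nu<\infty\quad(0\le\beta<w/2),\qquad\sup_{z\in D_0}\int_{D_0}e^{\beta G(z,\cdot)}d\nu<\infty\quad(0\le\beta<n).\tag{17}$$

Fix $\sigma_0=\sqrt{w/8}$, so that $e^{\sigma_0^2G}\in L^2(\nu\otimes\nu)$. For $\sigma\le\sigma_0$ and $f\in L^2(\nu)$ we have the Wiener chaos expansion
$$\mathsf M_\sigma(f)=\nu(f)+\sum_{j\ge1}\sigma^jQ_j(f),\qquad\sum_{j\ge1}\sigma_0^{2j}\,\mathbb E\,Q_j(f)^2\le C\|f\|_2^2.\tag{18}$$
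Here $Q_j(f)=\frac1{j!}\nu(f\,{:}X^j{:})$, and $\|\cdot\|_q$ is the norm of $L^q(\nu)$. In particular,
$$Q_1(f)=\nu(fX),\qquad Q_1(1)=0,\qquad wQ_2(1)=\sum_k\frac{g_k^2-1}{2\kappa_k}.$$

Let $\mathsf M^N_\sigma$ be the chaos of $X-X_N$, and put $\mathsf M_\sigma^0=\mathsf M_\sigma$.

**Lemma 8.** *There are finite numbers $\epsilon_N\to0$ with the following property. Let $\gamma/\sigma_0\le\varrho\le1$ and $q=1+(\varrho\sigma_0/\gamma)^2$. Then for all $N\ge0$, $f\in L^2(\nu)$ and $c\in\mathbb R$,*
$$\|\mathsf M_\gamma^N(f)-\nu(f)\|_{L^q(\mathbb P)}\le\epsilon_N\big(\varrho\|f-c\|_2+\varrho^2\|f\|_2\big).$$

*Proof.* The operator $\mathcal Tf=\mathsf M_{\sigma_0}(f)-\nu(f)$ from $L^2(\nu)$ to $L^2(\mathbb P)$ is compact, because $\mathcal T^*\mathcal T$ has the square-integrable kernel $e^{\sigma_0^2G}-1$. Let $\Pi_N$ be conditional expectation given $(g_k)_{k>N}$. By reverse martingale convergence and the zero–one law, $\Pi_N\to0$ strongly on centered variables. Hence $\epsilon_N:=\|\Pi_N\mathcal T\|\to0$.

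We have $\mathsf M^N_\sigma(f)=\Pi_N\mathsf M_\sigma(f)$, and $\Pi_N$ preserves each Wiener chaos. Nelson's theorem [Ne] says that multiplying the $j$th chaos by $(q-1)^{-j/2}$, for every $j$, is a contraction from $L^2$ to $L^q$. So the norm in the statement is at most
$$\Big\|\sum_{j\ge1}\varrho^j\sigma_0^j\,\Pi_NQ_j(f)\Big\|_{L^2(\mathbb P)} .$$
Since $Q_1(f)=Q_1(f-c)$, the term $j=1$ has norm at most $\varrho\epsilon_N\|f-c\|_2$. By orthogonality, the remaining sum has norm at most $\varrho^2\epsilon_N\|f\|_2$. ∎

**Proposition 9.** *There are $\eta,r_0,C>0$, depending only on $w$, with the following property. Suppose $0<\gamma\le r\le r_0$, $\nu(u)=0$ and $\nu(e^{|u|/r})\le2$. Put $\mathsf m=e^u\mathsf M_\gamma$, $M=\mathsf m(\mathcal S)$, $V=\mathsf m(\xi)$ and $A=\{|V|\le rM\}$. Then*
$$\mathbb E[M^{p'};A]\le e^{Cr^2/\gamma^2}\qquad\text{for }0\le p'\le(w+\eta)/\gamma^2 .$$

*Proof.* It suffices to treat $p'=(w+\eta)/\gamma^2$. Take $r_0\le1/8$. The assumptions on $u$ give
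$$\|e^u-1\|_4\le Cr,\qquad|\nu(e^u)-1|\le Cr^2,\qquad\|e^u\|_{1/r}\le2.\tag{19}$$

**Step 1: large mass.** Since $w<2n$, we can fix $w_1$ with $w<w_1<\min(2w,2n)$. Let $q=\lceil w_1/(2\gamma^2)\rceil$. We claim that
$$\mathbb E[M^{2q};A]\le C_1^{2q}.\tag{20}$$

Partition $\mathcal S\setminus D_0$ into sets $D_1,\dots,D_{j_0}$ whose images under $\xi$ have diameter at most $1/10$. Choose unit vectors $\omega_j$ with $\omega_j\cdot\xi\ge4/5$ on $D_j$, and put $D_j'=\{\omega_j\cdot\xi\le1/2\}$. On $A$,
$$M/4\ge\omega_j\cdot V\ge\tfrac12M-\tfrac32\mathsf m(D_j'),$$
so $\mathsf m(D_j')\ge M/6$ for every $j\ge1$. One of $D_0,\dots,D_{j_0}$ has mass at least $M/(j_0+1)$. Hence
$$M^{2q}\mathbf 1_A\le C^q\Big(\mathsf m(D_0)^{2q}+\sum_{j\ge1}\mathsf m(D_j)^q\,\mathsf m(D_j')^q\Big).$$

Joint integer moments of $\mathsf m$ are integrals of $\exp(\gamma^2\sum_{i<j}G(z_i,z_j))$ against products of $e^u\nu$. For $l$ points, convexity gives
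$$\exp\Big(\gamma^2\sum_{i<j}G(z_i,z_j)\Big)\le\frac1l\sum_i\exp\Big(\frac{\gamma^2l}2\sum_{j\ne i}G(z_i,z_j)\Big).$$
This yields the standard collision bound (compare [FT, DGR])
$$\mathbb E\,\mathsf m(D)^l\le\nu(e^u)\Big(\sup_{z\in D}\int_De^{\gamma^2lG(z,\cdot)/2+u}d\nu\Big)^{l-1}.$$
We have $w_1/2<n$ and $w_1/4<w/2$. So for small $r_0$, Hölder's inequality with (17) and (19) gives $\mathbb E\,\mathsf m(D_0)^{2q}\le C^q$ and $\mathbb EM^q\le C^q$.

The function $\xi$ extends continuously to the closed hemisphere, so $D_j$ and $D_j'$ are at positive distance there. By (16), $G\le C$ on $D_j\times D_j'$. The moment formula now gives
$$\mathbb E[\mathsf m(D_j)^q\mathsf m(D_j')^q]\le e^{C\gamma^2q^2}(\mathbb EM^q)^2\le C^q .$$
This proves (20).

We will take $\eta\le(w_1-w)/2$, so that $p'/(2q)\le(w+w_1)/(2w_1)<1$. Then there is $K=K(w)>1$ such that
$$\mathbb E[M^{p'};A,\ M>K]\le C_1^{2q}K^{p'-2q}\le1.\tag{21}$$

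**Step 2: bounded mass.** Put $s_*=\sqrt{2w\log K}$ and take $\epsilon$ from Lemma 5. We claim that there are $N\ge1$ and $C_2$ such that, for $C_2r\le s\le s_*$,
$$\mathbb P\big(A,\ M\le K,\ w\log M>(1-\tfrac\epsilon2)s^2\big)\le\mathbb P\big(I(\gamma X_N)>s^2\big)+3e^{-s^2/\gamma^2}.\tag{22}$$
We will choose $N$ first and then $C_2$. Only constants written $C_N$ depend on $N$.

Condition on $\varphi=\gamma X_N$, and suppose $I(\varphi)\le s^2$. Then $M=\mathsf M_\gamma^N(f)$ and $V=\mathsf M_\gamma^N(\xi f)$, where
$$f=\exp\big(u+\varphi-\tfrac{\gamma^2}2\operatorname{Var}X_N\big)$$
and $\mathsf M_\gamma^N$ is independent of $\varphi$. Applying (8) to $\varphi/s$ gives $\|e^\varphi-1\|_4\le Cs$. Also $\operatorname{Var}X_N\le C_N$, and
$$\nu(e^{u+\varphi})-\nu(e^\varphi)=\nu(e^u-1)+\nu\big((e^u-1)(e^\varphi-1)\big).$$
So (19) and $\gamma\le r\le s$ yield
$$\|f-e^\varphi\|_2\le C_Nr,\qquad|\nu(f)-\nu(e^\varphi)|\le C_Nrs.\tag{23}$$
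If $C_2\ge C_N$, it follows that $\|f-1\|_2\le Cs$, with $C$ independent of $N$.

Apply Lemma 8 with $\varrho=s/s_*$, which is allowed if $C_2\ge s_*/\sigma_0$. The moment order is then at least $\sigma_0^2s^2/(s_*^2\gamma^2)$. At this order, $M-\nu(f)$ has conditional norm at most $C\epsilon_Ns^2$. Each coordinate of $V-\nu(\xi f)$ has conditional norm at most $C\epsilon_Ns$. By Markov's inequality, we can fix $N$ so large that
$$|M-\nu(f)|\le\frac{\epsilon s^2}{4w},\qquad|V-\nu(\xi f)|\le\frac{\epsilon s}2\tag{24}$$
outside an event of conditional probability at most $3e^{-s^2/\gamma^2}$.

Suppose that (24), $A$ and $M\le K$ all hold. For $C_2$ large, (23) gives
$$|\nu(\xi e^\varphi)|\le Kr+\epsilon s/2+C_Nr\le\epsilon s,$$
so Lemma 5 applies. Since $\nu(e^\varphi)\ge1$ by Jensen's inequality,
$$w\log M\le w\log\nu(e^\varphi)+w|M-\nu(e^\varphi)|\le(1-\epsilon)s^2+\tfrac\epsilon4s^2+wC_Nrs\le(1-\tfrac\epsilon2)s^2,$$
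again for $C_2$ large. This proves (22).

**Step 3: integration.** We have $I(\gamma X_N)=\frac{\gamma^2}2\sum_{k\le N}g_k^2$, and $N$ is now fixed. So the right side of (22) is at most $Ce^{-(1-\epsilon/4)s^2/\gamma^2}$. Put
$$w_2=w\,\frac{1-\epsilon/4}{1-\epsilon/2}>w,\qquad x_0=\frac{C_2^2r^2}w .$$
Since $(1-\epsilon/2)s_*^2\ge w\log K$, we obtain
$$\mathbb P(A,\ x<\log M\le\log K)\le Ce^{-w_2x/\gamma^2}\qquad\text{for all }x\ge x_0 .$$
Take $\eta=\frac12\min(w_1-w,w_2-w)$. Then
$$\mathbb E[M^{p'};A,\ M\le K]\le e^{p'x_0}+Cp'\int_{x_0}^\infty e^{-\eta x/\gamma^2}dx\le e^{Cr^2/\gamma^2}+C .$$
Together with (21) and $r\ge\gamma$, this proves the proposition. ∎

## 5. Proofs of the theorems

Assume (1), so that $\delta\to0$ in (15). We choose the radius $r$ in one of two ways.

- **(a)** If $W=w+o(\gamma)$, take $r=\gamma$. Here $\delta=o(\gamma)$.
- **(b)** Otherwise $\lambda=\infty$, and we take $r$ with $\gamma+\delta\ll r\ll\gamma\sqrt{\lambda_\gamma}$.

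Choice (b) is possible. If $w<2$, then $\gamma^2\lambda_\gamma\to2-w>0$. If $w=2$, then $\delta\asymp\gamma^2\lambda_\gamma\to0$.

With either choice, $r\to0$ and eventually $\max(\gamma,\delta)\le r$. By Lemma 4(2), $H_\vartheta\le M^p\mathbf 1_A$. Since $\gamma^2p\to w$, Proposition 9 gives $\eta'>0$ such that
$$\sup_\vartheta\|H_\vartheta\|_{L^{1+\eta'}(\mathbb P)}\le e^{Cr^2/\gamma^2}.\tag{25}$$
The measure $\pi_\gamma$ is finite because $\lambda_\gamma>0$. So (9) shows that $\mathcal Z_\gamma<\infty$.

Let $\mathbb Q_\gamma$ be the probability measure proportional to $H_\vartheta\,\pi_\gamma(d\vartheta)\,d\mathbb P$. Let $T$ be the almost surely unique maximizer of $\bar\Psi_\vartheta$. Moving the maximum to the origin is a translation-invariant operation that fixes $\mathsf N\hat h$. Proposition 6 therefore lets us realize the disk under $\mathbb Q_\gamma$ as
$$\Phi_\gamma=\Psi_\vartheta(\cdot+T),\qquad\mu_\gamma(f)=\rho_\vartheta\big(f(\cdot-T)\big).\tag{26}$$

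### 5.1 The weight and the angle

Write $g'=(g_1,\dots,g_n)$ and
$$H=\exp\Big(\sum_{k\ge1}\frac{g_k^2-1}{2\kappa_k}\Big)\,\mathbf 1\big\{|g'|\le2\sqrt{w/3}\big\}.$$

**Lemma 10.** *In case (a), $H_\vartheta\to H$ in $L^1(\mathbb P)$, uniformly in $\vartheta$. In both cases, $\vartheta\Rightarrow\Theta$ under $\mathbb Q_\gamma$, and every event $E$ satisfies*
$$\mathbb Q_\gamma(E\mid\vartheta)\le e^{Cr^2/\gamma^2}\,\mathbb P(E)^{c}.\tag{27}$$

*Proof.* Use (18), together with (19) with $\delta$ in place of $r$. Uniformly in $\vartheta$ and in deterministic $|f|\le1$, with errors measured in $L^2(\mathbb P)$,
$$\mathsf m(f)=\nu(f)+\gamma Q_1(f)+O(\delta+\gamma^2),\qquad M=1+\gamma^2Q_2(1)+O(\delta^2+\gamma\delta+\gamma^3).\tag{28}$$

*Case (a).* By (28), $p\log M\to wQ_2(1)$ in probability. Since $Q_1(\xi)=g'/\sqrt{3w}$, Lemma 4(3) gives
$$\gamma^{-1}y\big(b(\mathsf m/M)\big)\to\tfrac12\sqrt{3/w}\;g'\quad\text{in probability}.\tag{29}$$
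Both limits are uniform in $\vartheta$. Since $|y(m)|=\sinh d(m,o)$, we get $H_\vartheta\to H$ in probability, and by (25) in $L^1$. Thus $\mathbb EH_\vartheta\to\mathbb EH\in(0,\infty)$ uniformly in $\vartheta$. The law of $\vartheta$ therefore has the same limit as $\pi_\gamma/|\pi_\gamma|$, which is the law of $\Theta$.

*Case (b).* Use (28), Lemma 4(3) and $\gamma+\delta\ll r$. With probability tending to one, uniformly in $\vartheta$, we have $M\ge e^{-r^2}$ and $d(b(\mathsf m/M),o)\le r$. So $\mathbb EH_\vartheta\ge e^{-Cr^2/\gamma^2}$. With (25) this gives $\mathbb EH_\vartheta=e^{o(\lambda_\gamma)}$ uniformly in $\vartheta$. If $n=2$, the factor $(\sin\vartheta)^{(2+o(1))\lambda_\gamma}$ in $\pi_\gamma$ then forces $\vartheta\to\pi/2$. If $n=1$, then $\vartheta=\pi/2$ by definition.

In both cases, (27) follows from Hölder's inequality, (25) and the lower bound on $\mathbb EH_\vartheta$. ∎

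By Lemma 10, it suffices to prove both theorems conditionally on $\vartheta=\vartheta_\gamma$, for an arbitrary deterministic sequence $\vartheta_\gamma\to\vartheta_0$. Here $\vartheta_0\in(0,\pi)$ if $\lambda>0$, and $\vartheta_0\in\{0,\pi\}$ if $\lambda=0$.

Under $\mathbb P$,
$$\bar\Psi_\vartheta(t)-\bar\Psi_\vartheta(0)=\frac{\gamma a}w\big(\bar\psi_{i\vartheta}(t)-\bar\psi_{i\vartheta}(0)\big)+\gamma B_\vartheta(t),\tag{30}$$
where $B_\vartheta$ is a two-sided Brownian motion of variance two and $\gamma a/w\to1$. The identity $\frac1\pi\int_0^\pi\log(c_1-c_2\cos\theta)\,d\theta=\log\frac{c_1+\sqrt{c_1^2-c_2^2}}2$ gives
$$\bar\psi_{i\vartheta}'(t)=-\frac{w\sinh(wt/2)}{\sqrt{\sinh^2(wt/2)+\sin^2\vartheta}},\qquad\text{hence}\qquad\bar\psi_{i\vartheta}(t)-\bar\psi_{i\vartheta}(0)\le-c\min(t^2,|t|).\tag{31}$$

### 5.2 Proof of Theorem 1

Fix $\varepsilon>0$, a cutoff $\zeta\in C_c^\infty(\mathcal S)$, and a deterministic function $|f|\le1$. Each of the events
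$$\{|T|>\varepsilon\},\qquad\{|\mathsf m(f)-\nu(f)|>\varepsilon\},\qquad\{\|\gamma\zeta X\|_{H^{-\alpha}}>\varepsilon\}$$
has $\mathbb P$-probability at most $Ce^{-c/\gamma^2}$, uniformly in $\vartheta$ and $f$. For the first, use (30), (31) and the exponential tail of the maximum of Brownian motion with negative drift. For the second, use (19), Lemma 8 with $N=0$ and a small fixed $\varrho$, and Markov's inequality. For the third, use Fernique's theorem.

Since $r\to0$, (27) shows that these events also have vanishing probability under $\mathbb Q_\gamma(\cdot\mid\vartheta)$. Under this law we therefore have, in probability,
$$T\to0,\qquad M\to1,\qquad\gamma X\to0,\qquad\rho_\vartheta(f)-\nu_{i\vartheta}(f)\to0\quad\text{for }f\in C(\overline{\mathcal S}).$$
Such an $f$ satisfies $\|f(\cdot-T)-f\|_\infty\to0$. So (26) gives $\mu_\gamma(f)-\nu_{i\vartheta}(f)\to0$. By its explicit density, $\nu_{i\vartheta}$ converges to $\nu_{i\vartheta_0}$ if $\vartheta_0\in(0,\pi)$, and to $\delta_{i\vartheta_0}$ if $\vartheta_0\in\{0,\pi\}$. This proves the statements about $\mu_\gamma$.

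If $\vartheta_0\in(0,\pi)$, then
$$\Psi_\vartheta=\psi_{i\vartheta}+\gamma X\circ\chi_\vartheta-\log M+O(\delta),\tag{32}$$
with a deterministic error that is locally uniform in $z$. Composition of an element of $H^{-\alpha}_{\rm loc}$ with a conformal automorphism is jointly continuous. Hence $\Phi_\gamma=\Psi_\vartheta(\cdot+T)\to\psi_{i\vartheta_0}$ in probability. ∎

### 5.3 Proof of Theorem 2

We are in case (a), with $\vartheta_0\in(0,\pi)$. We first study the variables (26) under $\mathbb P$, and then insert the weight.

**The field.** By (5) and (29),
$$\gamma^{-1}(\psi_{b(\mathsf m/M)}-\psi_o)\to\sqrt{3/w}\;g'\cdot\xi=X_n\tag{33}$$
in probability, in the supremum norm. By equivariance,
$$\psi_{b(\rho_\vartheta)}-\psi_{i\vartheta}=(\psi_{b(\mathsf m/M)}-\psi_o)\circ\chi_\vartheta,\qquad b_\gamma=b(\rho_\vartheta)-T=i\vartheta-T+O_{\mathbb P}(\gamma).\tag{34}$$
In (32) we have $\delta=o(\gamma)$ and $\log M=O_{\mathbb P}(\gamma^2)$. Since $T\to0$,
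$$\gamma^{-1}(\Phi_\gamma-\psi_{b_\gamma})=\gamma^{-1}(\Psi_\vartheta-\psi_{b(\rho_\vartheta)})(\cdot+T)\to(X-X_n)\circ\chi_{\vartheta_0}\quad\text{in probability}.\tag{35}$$

**The maximum.** Put $\tilde B_\gamma(s)=\gamma^{-1/3}B_\vartheta(\gamma^{2/3}s)$. This is a variance-two Brownian motion, jointly Gaussian with $g=(g_k)_{k\ge1}$. The vertical mean of $e_k\circ\chi_\vartheta$ is Lipschitz near $0$, uniformly for $\vartheta$ near $\vartheta_0$. So $\operatorname{Cov}(\tilde B_\gamma(s),g_k)=O(\gamma^{1/3})$ for fixed $s$ and $k$. Hence $(\tilde B_\gamma,g)\Rightarrow(\tilde B,g)$, where $\tilde B$ is independent of $g$.

By (30), $\gamma^{-2/3}T$ maximizes
$$s\mapsto\tilde B_\gamma(s)+\gamma^{-4/3}\frac{\gamma a}w\big(\bar\psi_{i\vartheta}(\gamma^{2/3}s)-\bar\psi_{i\vartheta}(0)\big).$$
By (31), the drift converges locally uniformly to $-w^2s^2/(4\sin\vartheta_0)$. It is also at most $-c\min(s^2,|s|)$, so the maximizers are tight. The limiting process has an almost surely unique maximizer. The argmax theorem [KP] and Brownian scaling give
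$$(\gamma^{-2/3}T,\ g)\Longrightarrow(T_*,\ g),\qquad T_*=(32\sin^2\vartheta_0/w^4)^{1/3}\,\mathcal C,$$
with $\mathcal C$ independent of $g$.

Every integrable function $\Xi$ of $g$ is an $L^1$ limit of bounded continuous functions of $g$. Therefore, for bounded continuous $\phi$,
$$\mathbb E[\phi(\gamma^{-2/3}T)\,\Xi]\to\mathbb E\phi(T_*)\;\mathbb E\,\Xi.\tag{36}$$

**The measure.** Put $\Lambda=\gamma^{-1}(\rho_\vartheta-\nu_{b(\rho_\vartheta)})$. For $f\in C_c^\infty(\mathcal S)$, (28) and (33) give
$$\Lambda(f)\to\nu_{i\vartheta_0}\big(f\cdot(X-X_n)\circ\chi_{\vartheta_0}\big)\quad\text{in probability}.\tag{37}$$
By Taylor's formula,
$$\gamma^{-1}(\mu_\gamma-\nu_{b_\gamma})(f)=\Lambda(f(\cdot-T))=\Lambda(f)-T\Lambda(\partial_tf)+O(T^2/\gamma).$$
Since $T=O_{\mathbb P}(\gamma^{2/3})$, this has the same limit as (37).

**The weight.** The limits in (35) and (37) are functions of $g$, and $H_\vartheta\to H$ in $L^1$. Apply (36) with $\Xi$ equal to $H$ times a bounded continuous function of these limits. It follows that the joint limit under $\mathbb Q_\gamma(\cdot\mid\vartheta)$ is obtained by weighting the law of $g$ by $H/\mathbb EH$, with $T_*$ remaining independent.

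Under this weighted law, the variables $g_k$ with $k>n$ are independent centered normals of variance $(1-1/\kappa_k)^{-1}$. So $X-X_n$ has the law of $Y$. Finally, (34) gives $\Theta_\gamma\to\vartheta_0$ and $\gamma^{-2/3}(\tau_\gamma+T)\to0$, and $\mathcal C$ is symmetric. ∎

### 5.4 The partition function

Let $\gamma_E$ be Euler's constant.

**Corollary 11.** *For fixed $0<W<2$,*
$$\mathcal Z_\gamma\sim\frac{\gamma\,e^{-W\gamma_E/2}}{\pi\sqrt2}\sqrt{\frac{\Gamma(1-W/2)}{\Gamma(1+W/2)}}\,\Big(\frac{\pi e}W\Big)^{W/\gamma^2}.$$
*If instead $\lambda_\gamma\to\lambda\in(0,\infty)$, then*
$$\mathcal Z_\gamma\sim\frac{e^{-\gamma_E}}{\sqrt{2\pi}}\Big(\frac2\pi\Big)^\lambda\frac{\Gamma(\lambda)}{\Gamma(\lambda+1/2)}\Big(\frac{\pi e}2\Big)^{2/\gamma^2}.$$

*Proof.* By (9) and Lemma 10,
$$\mathcal Z_\gamma\sim\frac{e^{a^2c_w/w+p\ell_{\pi/2}}}{a^2v_\gamma}\,|\pi_\gamma|\,\mathbb EH .$$
From (4) and $\nu(\log(2\sin\theta))=0$ we get
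$$w\ell_{\pi/2}=-(W-w-\tfrac32\gamma^2)(c_w+1)-\gamma^2c_w .$$
Gaussian integration gives
$$\mathbb EH=\frac{\operatorname{vol}\{x\in\mathbb R^n:|x|\le2\sqrt{w/3}\}}{(2\pi e)^{n/2}\sqrt{\mathcal D}},\qquad\mathcal D=\prod_{k>n}\Big(1-\frac1{\kappa_k}\Big)e^{1/\kappa_k}.$$
For $x>1$, the factors with $\kappa=\frac12(x+j)(x+j+1)$, $j\ge0$, telescope to $\frac{x-1}{x+1}e^{2/x}$. By (6) and the Weierstrass product for $\Gamma$,
$$\mathcal D=\frac{e^{1+w\gamma_E}}3\,\frac{\Gamma(1+w/2)}{\Gamma(1-w/2)}\quad(w<2),\qquad\mathcal D=\frac29e^{2\gamma_E}\quad(w=2).$$
Finally, $|\pi_\gamma|=1$ in the first case, and $|\pi_\gamma|\to\sqrt\pi\,\Gamma(\lambda)/\Gamma(\lambda+\frac12)$ in the second. Substitution gives both formulas. ∎

We do not claim novelty for these constants, which should also be accessible from the exact solution of boundary Liouville theory. They do provide an independent check. For $W=2$, the known laws of boundary length and area (see [AG, ARS]) give, with $k=4/\gamma^2$,
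$$\mathcal Z_\gamma=\frac{(2\pi)^{k-1}}{(1-1/k)\,\Gamma(1-1/k)^k}\;\frac{\Gamma((k+1)/2)}{\Gamma(k)\,(4\sin(\pi/k))^{(k-1)/2}}.$$
By Stirling's formula this is asymptotic to $\pi^{-1/2}e^{-\gamma_E}(\pi e/2)^{2/\gamma^2}$, in agreement with Corollary 11 at $\lambda=\frac12$.
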